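\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cT{\mathcal{T}}
\newcommand\cD{\mathcal{D}}
\newcommand\cA{\mathcal{A}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Stochastic parabolicity with non-local operators]{The stochastic parabolicity condition for SPDEs with space-time non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

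\begin{abstract}
We give a necessary and sufficient condition for maximal $L_p$-regularity, $p\ge2$, of the system
$$
\partial_t^\alpha u=A(t)u+f+\partial_t^\beta\sum_{k=1}^\infty\int_0^t\big(B^k(s)u+g^k\big)\,dw^k_s,\qquad t>0,\ x\in\bR^d .
$$
Here $\alpha\in(0,2)$ and $1/2<\beta<\alpha+1/2$. The operators $A$ and $B^k$ are local or non-local Fourier multipliers, merely predictable in $(\omega,t)$. The noise operator $B$ has the highest possible order and need not be small. The condition is the uniform stability of the Fourier modes in $p$-th mean. For classical systems with constant coefficients it says that a moment Lyapunov exponent is negative.

We then treat the time fractional heat equation with gradient noise $\sigma\cdot Du$, where $\alpha\in(0,1)$ and $\beta=(1+\alpha)/2$. An $L_2$-theory exists if and only if $\|\sigma\|^2<2\sin(\pi\alpha/2)$. In that case an $L_p$-theory exists exactly for $2\le p<p_*$, where $p_*\asymp\|\sigma\|^{-4/(1-\alpha)}$. Thus Krylov's theorem, in which one condition serves all $p$, fails for every $\alpha<1$.
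\end{abstract}

\maketitle

\section{Introduction}

A Caputo derivative $\partial_t^\alpha$ in time and a non-local operator $\phi(\Delta)$ in space describe particles that are trapped for long periods and make long jumps. The Sobolev space theory of stochastic equations with such operators is modelled on Krylov's theory \cite{Kr} of
\begin{equation}\label{classical}
du=(a^{jl}D_{jl}u+f)\,dt+(\sigma^{jk}D_ju+g^k)\,dw^k_t .
\end{equation}
A central feature of that theory is that the noise may be as strong as the diffusion. The stochastic parabolicity condition $2a-\sigma\sigma^*\ge\delta I$ is sharp, and it gives maximal $L_p$-regularity for all $p\ge 2$ at once.

The purpose of this article is to find what replaces this condition for
\begin{equation}\label{main}
\partial_t^\alpha u=A(t)u+f+\partial_t^\beta\sum_{k=1}^\infty\int_0^t\big(B^k(s)u+g^k\big)\,dw^k_s,\qquad 0<t<T,
\end{equation}
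with zero initial data. We prove three results.

\begin{enumerate}
\item System \eqref{main} has maximal $L_p$-regularity if and only if its Fourier modes are uniformly stable in $L_p(\Omega\times(0,T))$ (Theorem \ref{thmA}). For $p=2$ this is Plancherel's theorem. We show that it remains true for $p>2$.
\item For $\alpha=\beta=1$ the condition is exponential decay of the $p$-th moment of a matrix-valued stochastic differential equation (Corollary \ref{corC}). This identifies the sharp parabolicity condition for systems of any order.
\item For $\alpha\in(0,1)$ and the direct analogue of \eqref{classical},
\begin{equation}\label{grad}
\partial_t^\alpha u=\Delta u+f+\partial_t^{(1+\alpha)/2}\sum_{k=1}^\infty\int_0^t(\sigma^{jk}D_ju+g^k)\,dw^k_s ,
\end{equation}
the condition in $L_2$ is $\sigma\sigma^*<2\sin(\pi\alpha/2)I$. For $\sigma\ne0$ the $L_p$-theory stops at a finite exponent, which is of order $\|\sigma\|^{-4/(1-\alpha)}$ (Theorem \ref{thmB}).
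\end{enumerate}

We now describe earlier work. Time fractional SPDEs were studied in $L_2$ in \cite{CKK}, and in $L_p$ in \cite{DL,KKL}. Our starting point is the article of Kim, Park and Ryu \cite{KPR}, which treats $A=\phi(\Delta)$ for an arbitrary Bernstein function $\phi$. In the $L_p$-theories of \cite{KKL,KPR} the noise depends on $u$ at lower order only. Gradient noise is allowed in \cite{KKL} when $\beta<(1+\alpha)/2$, which just excludes \eqref{grad}. In \cite[Assumption 2.11]{KPR} the Lipschitz constant in the highest norm has to be arbitrarily small. Non-autonomous abstract equations are considered in \cite{TH}. Deterministic equations with coefficients measurable in time are treated in \cite{DK,DLiu,CR}. We know of no $L_p$-result for $\alpha\ne1$ that admits noise of the highest order without a smallness assumption.

For $\alpha=1$, Krylov removes the gradient noise from \eqref{classical} by a random shift of $x$. This device is not available for general systems, for non-local $B$, or in the presence of memory. The $L_p$-theories for systems in \cite{MR,KL,PV,AV2} impose structural conditions on the noise. Brze\'zniak and Veraar \cite{BV} showed by an example that the right condition can depend on $p$; see also \cite{KL,AV1}. A sufficient condition depending on $p$ was used for Schauder estimates in \cite{DLZ}. Necessary conditions for abstract stochastic maximal regularity are studied in \cite{LNVW}. To our knowledge, a necessary and sufficient condition is new even for second-order systems with constant coefficients.

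The proof of Theorem \ref{thmA} uses the operator-valued multiplier theorem of Weis \cite{We}. That theorem needs $R$-boundedness of the solution operators of the modes, and the main step (Theorem \ref{key}) shows that their uniform boundedness already implies it. We restart each mode at a variable time. The recent forcing is then controlled without any stability assumption, while the older past leaves only a small trace on a long window. The tools are the square function bound for stochastic convolutions from \cite{NVW} and \v Sne\u\i berg's lemma.

For Theorem \ref{thmB} we use the well-known Markovian lift of a completely monotone kernel (see e.g.\ \cite{CC}). The lower bound for $p_*$ comes from a non-quadratic Lyapunov function, which counts a component of the lift in full only when it is large. The upper bound comes from testing the solution against a Gaussian density of reduced variance. This choice was suggested by the pair states in Dyson's bound for the charged Bose gas \cite{Dy}.

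Section \ref{sec2} contains the setting and the main results. The a priori estimate for the modes is obtained in Section \ref{sec3}. Theorem \ref{thmA} and Corollary \ref{corC} are proved in Section \ref{sec4}, and Theorem \ref{thmB} in Section \ref{sec5}. Kernel estimates are collected in the appendix.

We close with some notation. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $c\,b\le a\le Cb$. We write $q'=q/(q-1)$, and $\bM$ is the uncentered Hardy--Littlewood maximal operator in $t$. The Fourier multiplier with symbol $m$ is $m(D)$. The norm of a matrix is its operator norm.

\section{Main results}\label{sec2}

Let $(\Omega,\cF,(\cF_t),\bP)$ satisfy the usual conditions and carry independent Wiener processes $w^k$. Write $\bE_s=\bE(\,\cdot\,|\cF_s)$. Fix $T\in(0,\infty)$, the number $n$ of unknowns, and
$$
\alpha\in(0,2),\qquad \tfrac12<\beta<\alpha+\tfrac12,\qquad c_0:=\frac{2\beta-1}{\alpha}\in(0,2).
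$$
Let $\phi$ be smooth and positive on $(0,\infty)$, with $\lambda^j|\phi^{(j)}(\lambda)|\le C_j\phi(\lambda)$ for all $j$. Every nonzero Bernstein function is allowed, and so is $\phi(\lambda)=\lambda^m$ with $m>0$. Put
$$
\Lambda(\xi)=1+\phi(|\xi|^2),\qquad \|u\|_{H_p^{\phi,\gamma}}=\|\Lambda(D)^{\gamma/2}u\|_{L_p(\bR^d;\bC^n)} .
$$
As in \cite{KPR}, $\bH_p^{\phi,\gamma}(T)$ is the space of predictable processes in $L_p(\Omega\times(0,T);H_p^{\phi,\gamma})$, and $\bH_p^{\phi,\gamma}(T,l_2)$ is its $l_2$-valued version. We write $X_p$ and $X_p(l_2)$ for the spaces of predictable processes in $L_p(\Omega\times(0,T))$ with values in $\bC^n$ and $l_2(\bC^n)$. Both norms are denoted by $\|\cdot\|_p$.

\begin{assumption}\label{ass}
The symbols $A(\omega,t,\xi)$ and $B^k(\omega,t,\xi)$ are complex $n\times n$ matrices, predictable for each $\xi$ and smooth in $\xi\neq0$. For each multi-index $\iota$ there is a constant $K_\iota$ such that
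$$
|\xi|^{|\iota|}|D_\xi^\iota A|\le K_\iota\Lambda(\xi),\qquad |\xi|^{|\iota|}|D_\xi^\iota B|_{l_2}\le K_\iota\Lambda(\xi)^{1-c_0/2}.
$$
\end{assumption}

By Mikhlin's theorem, $A(t)=A(t,D)$ and $B(t)=B(t,D)$ map $H_p^{\phi,\gamma+2}$ boundedly into $H_p^{\phi,\gamma}$ and $H_p^{\phi,\gamma+c_0}(l_2)$, respectively. Thus $B$ has the highest order compatible with the estimate below. Set
$$
I^\alpha F(t)=\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}F(s)\,ds,\qquad
JG(t)=\sum_k\int_0^t\frac{(t-s)^{\alpha-\beta}}{\Gamma(1+\alpha-\beta)}G^k(s)\,dw^k_s .
$$
We say that $u$ solves \eqref{main} if $u=I^\alpha(Au+f)+J(Bu+g)$ holds a.e.\ on $\Omega\times(0,T)$ after pairing with any Schwartz function.

\begin{defn}
Let $p\in[2,\infty)$ and $\gamma\in\bR$.

(i) Equation \eqref{main} has \emph{maximal $L_p$-regularity} if for all $f\in\bH_p^{\phi,\gamma}(T)$ and $g\in\bH_p^{\phi,\gamma+c_0}(T,l_2)$ it has a unique solution in $\bH_p^{\phi,\gamma+2}(T)$, and
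\begin{equation}\label{MR}
\|u\|_{\bH_p^{\phi,\gamma+2}(T)}\le C\big(\|f\|_{\bH_p^{\phi,\gamma}(T)}+\|g\|_{\bH_p^{\phi,\gamma+c_0}(T,l_2)}\big).
\end{equation}

(ii) The pair $(A,B)$ is \emph{$p$-parabolic} if there is $N$ with the following property. For all $\xi\ne0$, $F\in X_p$ and $G\in X_p(l_2)$, the solution $v\in X_p$ of
\begin{equation}\label{mode}
v=I^\alpha\big(A(\cdot,\xi)v+F\big)+J\big(B(\cdot,\xi)v+\Lambda(\xi)^{-c_0/2}G\big)
\end{equation}
satisfies
\begin{equation}\label{stab}
\Lambda(\xi)\|v\|_p\le N(\|F\|_p+\|G\|_p).
\end{equation}
\end{defn}

The finite-dimensional equation \eqref{mode} is always uniquely solvable (Lemma \ref{equiv}). The content of (ii) is the uniformity in $\xi$.

\begin{thm}\label{thmA}
Let Assumption \ref{ass} hold, $p\in[2,\infty)$ and $\gamma\in\bR$. Then \eqref{main} has maximal $L_p$-regularity if and only if $(A,B)$ is $p$-parabolic. The constant in \eqref{MR} depends only on $N,p,d,n,\alpha,\beta,\phi$ and finitely many $K_\iota$.
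\end{thm}

\begin{cor}\label{corC}
Let Assumption \ref{ass} hold with $\alpha=\beta=1$. Let $\Phi_\xi(t,s)$ be the fundamental matrix of $dv=A(t,\xi)v\,dt+B^k(t,\xi)v\,dw^k_t$. Then \eqref{main} has maximal $L_p$-regularity if and only if, for some $c,C>0$,
\begin{equation}\label{decay}
\bE_s|\Phi_\xi(t,s)|^p\le Ce^{-c\Lambda(\xi)(t-s)}\quad\text{(a.s.)},\qquad \xi\ne0,\ 0\le s\le t\le T .
\end{equation}
In particular, the following hold.

(i) It is sufficient that, for some $c,C>0$, all $\omega,t,\xi$ and all unit vectors $y\in\bC^n$,
\begin{equation}\label{alg}
2\Re\langle Ay,y\rangle+\sum_k|B^ky|^2+(p-2)\sum_k\big(\Re\langle B^ky,y\rangle\big)^2\le C-c\Lambda(\xi).
\end{equation}
If $n=1$ and the symbols do not depend on $(\omega,t)$, this is also necessary.

(ii) Let $\phi(\lambda)=\lambda^m$. Let $A$ and $B$ be independent of $(\omega,t)$ and positively homogeneous of degrees $2m$ and $m$. Then maximal $L_p$-regularity holds if and only if
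$$
\lim_{t\to\infty}t^{-1}\log\bE|\Phi_\xi(t,0)|^p<0\qquad\text{whenever }|\xi|=1 .
$$
\end{cor}

For \eqref{classical} we have $B^k=i\sigma^{jk}\xi_j$, so the last sum in \eqref{alg} vanishes and we recover Krylov's condition. The next theorem shows that this cancellation is lost when $\alpha<1$. For real $\sigma=(\sigma^{jk})$ put $\|\sigma\|^2=\max_{|\xi|=1}\sum_k(\sigma^{jk}\xi_j)^2$.

\begin{thm}\label{thmB}
Let $\alpha\in(0,1)$, and consider \eqref{grad} with $n=1$ and $\phi(\lambda)=\lambda$, so that $c_0=1$.

(i) Let $\sigma$ be constant and $\nu=\|\sigma\|\in(0,\infty)$. If $\nu^2\ge2\sin(\pi\alpha/2)$, then maximal $L_p$-regularity fails for all $p\ge2$. If $\nu^2<2\sin(\pi\alpha/2)$, there is $p_*\in(2,\infty)$ such that it holds if and only if $2\le p<p_*$. Moreover,
$$
c(\alpha)\,\nu^{-4/(1-\alpha)}\le p_*\le C(\alpha)\,\nu^{-4/(1-\alpha)} .
$$

(ii) Let $\sigma(\omega,t)$ be predictable with $\|\sigma\|\le\nu$. If $\nu^2<2\sin(\pi\alpha/2)$, then maximal $L_p$-regularity holds for all $p\ge 2$ close to $2$. It holds for a given $p\ge2$ if $\nu\le c(\alpha)\,p^{-(1-\alpha)/4}$.
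\end{thm}

\begin{rem}\label{rem}
(i) The Burkholder--Davis--Gundy inequality alone would require $\nu\le cp^{-1/2}$. The true exponent $(1-\alpha)/4$ is smaller, and it vanishes as $\alpha\to1$. For fixed $\nu^2<2$ we also have $p_*\to\infty$ as $\alpha\uparrow1$; see the end of Section \ref{sec5}.

(ii) As in \cite{KPR}, the operators have no $x$-dependence. We determine $p_*$ only up to constants depending on $\alpha$.
\end{rem}

\section{A priori estimate for the Fourier modes}\label{sec3}

Let $P$ and $Q$ be the functions on $(0,\infty)$ with Laplace transforms $(z^\alpha+1)^{-1}$ and $z^{\beta-1}(z^\alpha+1)^{-1}$. By Lemma \ref{ker} there is $\kappa\in(0,1)$ such that, for all $j\ge0$,
\begin{equation}\label{env}
|t^jP^{(j)}(t)|+|t^jQ^{(j)}(t)|^2\le C_j\psi_0(t),\qquad \psi_0(t):=t^{\kappa-1}\wedge t^{-1-\kappa}.
\end{equation}
For $\tau>0$ and a kernel $K$, write
$$
\cI_\tau[K]F(t)=\int_0^t\frac1\tau K\Big(\frac{t-r}\tau\Big)F(r)\,dr,\qquad
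\cJ_\tau[K]G(t)=\sum_k\int_0^t\frac1{\sqrt\tau} K\Big(\frac{t-r}\tau\Big)G^k(r)\,dw^k_r .
$$
For a finite family of predictable processes $F_j$ with values in separable Hilbert spaces, put $\|(F_j)\|_q=\|(\sum_j|F_j|^2)^{1/2}\|_{L_q(\Omega\times(0,T))}$. By the Kahane--Khintchine inequalities, a set of operators between the spaces $X_q$ and $X_q(l_2)$ is $R$-bounded exactly when its finite subfamilies, with repetitions allowed, are uniformly bounded for these norms.

The first lemma is essentially contained in \cite{NVW}.

\begin{lem}\label{sq}
Let $q\in[2,\infty)$ and $\tau_j>0$, and let $\psi$ be nonincreasing and integrable on $(0,\infty)$. With $C=C(q)$,
\begin{align*}
\|(\cI_{\tau_j}[K_j]F_j)\|_q&\le C\|\psi\|_{L_1}\|(F_j)\|_q&&\text{if }|K_j|\le\psi,\\
\|(\cJ_{\tau_j}[K_j]G_j)\|_q&\le C\|\psi\|_{L_1}^{1/2}\|(G_j)\|_q&&\text{if }|K_j|^2\le\psi .
\end{align*}
For a single operator, $\|\cJ_\tau[K]G\|_q\le C\|K\|_{L_2}\|G\|_q$, with $C=1$ if $q=2$.
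\end{lem}

\begin{proof}
Use the Cauchy--Schwarz inequality in the first case. In the second, use the Burkholder--Davis--Gundy inequality in Hilbert space, for fixed $t$. Both claims then reduce to
$$
\Big\|\sum_j\cI_{\tau_j}[\psi]y_j\Big\|_{L_{q/2}(0,T)}\le C\|\psi\|_{L_1}\Big\|\sum_jy_j\Big\|_{L_{q/2}(0,T)},\qquad y_j\ge0 .
$$
This follows by duality. Indeed, the adjoint of $\cI_\tau[\psi]$ is dominated by $\|\psi\|_{L_1}\bM$, and $\bM$ is bounded on $L_{(q/2)'}$. For a single operator use Young's inequality instead.
\end{proof}

Let $\mathfrak T(M)$ be the set of operators
$$
\cT U=\cI_\tau[P](aU)+\cJ_\tau[Q](bU),
$$
where $\tau>0$ and $a,b^k$ are predictable matrices with $|a|+|b|_{l_2}\le M$. For $z\ge0$ put $\cT^z=e^{-zt/\tau}\cT e^{zt/\tau}$. This operator has the same form, with kernels $e^{-zt}P$ and $e^{-zt}Q$. Apply Lemma \ref{sq} with $\psi=Ce^{-zt}\psi_0$. We obtain $z=z(q,M,\alpha,\beta)>0$ such that, for all $\cT_j\in\mathfrak T(M)$ and Hilbert-valued $U_j$,
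\begin{equation}\label{half}
\|(\cT_j^zU_j)\|_q\le\tfrac12\|(U_j)\|_q .
\end{equation}
Hence $S:=(I-\cT)^{-1}=\sum_{l\ge0}\cT^l$ exists on every $X_q$, $q\ge2$, and
\begin{equation}\label{crude}
\|S\|_{X_q\to X_q}\le2e^{zT/\tau}.
\end{equation}
The series shows that $S$ is causal: $Sh$ on $(0,t)$ depends only on $h$ on $(0,t)$. It also shows that $S(1_Eh)=1_ESh$ if $h$ vanishes on $(0,s]$ and $E\in\cF_s$.

\begin{lem}\label{equiv}
Fix $\xi\ne0$ and $\lambda\in[\Lambda(\xi)/2,\Lambda(\xi)]$. Let $\cT$ be defined by
$$
\tau=\lambda^{-1/\alpha},\qquad a=I+\lambda^{-1}A(\cdot,\xi),\qquad b=\lambda^{c_0/2-1}B(\cdot,\xi).
$$
Then \eqref{mode} has a unique solution, given by
\begin{equation}\label{rep}
\lambda v=S\big(\cI_\tau[P]F+(\lambda/\Lambda(\xi))^{c_0/2}\cJ_\tau[Q]G\big).
\end{equation}
Estimate \eqref{stab} is equivalent to a bound for $\|S\|_{X_p\to X_p}$, and the two constants control each other uniformly in $\xi$ and $T$.
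\end{lem}

\begin{proof}
The Laplace transform and the stochastic Fubini theorem give
$$
(I+\lambda I^\alpha)^{-1}I^\alpha=\lambda^{-1}\cI_\tau[P],\qquad (I+\lambda I^\alpha)^{-1}J=\lambda^{c_0/2-1}\cJ_\tau[Q].
$$
Add $\lambda I^\alpha v$ to both sides of \eqref{mode} and invert $I+\lambda I^\alpha$. This gives \eqref{rep}, so a bound for $S$ implies \eqref{stab}. Conversely, $Sh=h+S\cT h$, and $S\cT h=\lambda v$ for the data $F=ah$ and $G=(\Lambda(\xi)/\lambda)^{c_0/2}bh$.
\end{proof}

\begin{lem}\label{open}
Let $p>2$, $\cT\in\mathfrak T(M)$ and $\|S\|_{X_p\to X_p}\le N$. There are $p_1>p$ and $N_1$, depending only on $p,M,N,\alpha,\beta$, such that $\|S\|_{X_{p_1}\to X_{p_1}}\le N_1$.
\end{lem}

\begin{proof}
We use the quantitative form of \v Sne\u\i berg's lemma \cite[Theorem A.1]{ABES}. It states that if an operator is bounded on a complex interpolation scale and bounded below at an interior point, then it is bounded below at nearby points. The neighborhood and the new bound depend only on the given bounds and on the point. Apply this to $I-\cT$ on the scale between $X_2$ and $X_{2p}$.
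\end{proof}

Here is the main step.

\begin{thm}\label{key}
Let $p\in(2,\infty)$. Let $\cT_j\in\mathfrak T(M)$ be finitely many operators, with arbitrary time scales $\tau_j$, and suppose that $\|S_j\|_{X_p\to X_p}\le N$ for all $j$. Then
$$
\|(S_jh_j)\|_p\le C(p,M,N,\alpha,\beta)\,\|(h_j)\|_p .
$$
\end{thm}

\begin{proof}
Put $U_j=S_jh_j$ and $\mathfrak n=\|(U_j)\|_p<\infty$. Take $p_1,N_1$ from Lemma \ref{open}, and let $r=(p/2)'$ and $r_1=(p_1/2)'<r$. Choose $\zeta\ge0$ of norm one in $L_r(\Omega\times(0,T))$ with
$$
\mathfrak n^2=\bE\int_0^T\sum_j|U_j|^2\zeta\,dt .
$$
Extend $\zeta$, $h_j$ and $U_j$ by zero outside $(0,T)$.

\textbf{Step 1.} We restart the equation at time $s$. On $(s,T)$ we have $U_j=U'_{j,s}+U''_{j,s}$, where
$$
U'_{j,s}=S_j(1_{t>s}h_j),\qquad U''_{j,s}=S_j(1_{t>s}y_{j,s}),\qquad y_{j,s}=\cT_j(1_{t\le s}U_j).
$$
These processes are continuous in $s$ with values in $X_p$, and we take jointly measurable versions. The formula for $\cT_j$ defines $y_{j,s}(t)$ for all $t>s$, and this variable is $\cF_s$-measurable. It is zero if $s\le0$. For any $L\ge1$, Fubini's theorem gives
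\begin{equation}\label{split}
\mathfrak n^2=\sum_j\int_\bR\frac1{L\tau_j}\bE\int_s^{s+L\tau_j}|U_j|^2\zeta\,dt\,ds\le2I'+2I'' .
\end{equation}
Here $I'$ and $I''$ are the same expression with $U'_{j,s}$ and $U''_{j,s}$ in place of $U_j$.

\textbf{Step 2.} We estimate $I'$. Take $z$ from \eqref{half} with $q=p$. As functions of $s$, the processes
$$
Z_j(t)=1_{s<t}e^{-z(t-s)/\tau_j}U'_{j,s}(t),\qquad H_j(t)=1_{s<t}e^{-z(t-s)/\tau_j}h_j(t)
$$
take values in the Hilbert space $L_2(\bR,ds/\tau_j;\bC^n)$. They have finite $L_p$-norms by Minkowski's inequality. They satisfy $Z_j=H_j+\cT_j^zZ_j$ and $|H_j|^2=|h_j|^2/(2z)$. So \eqref{half} gives $\|(Z_j)\|_p^2\le2z^{-1}\|(h_j)\|_p^2$, and
\begin{equation}\label{I1}
I'\le e^{2zL}\,\bE\int_0^T\sum_j|Z_j|^2\zeta\,dt\le2z^{-1}e^{2zL}\|(h_j)\|_p^2 .
\end{equation}

\textbf{Step 3.} We estimate $I''$. Set
$$
Y_j(s)=\Big(\frac1{L\tau_j}\int_s^{s+L\tau_j}|y_{j,s}(t)|^{p_1}dt\Big)^{1/p_1}.
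$$
Apply Lemma \ref{open} to $1_E1_{(s,s+L\tau_j)}y_{j,s}$, where $E\in\cF_s$ is any event on which $Y_j(s)$ is bounded. By causality,
$$
\frac1{L\tau_j}\bE_s\int_s^{(s+L\tau_j)\wedge T}|U''_{j,s}|^{p_1}dt\le N_1^{p_1}Y_j(s)^{p_1}.
$$
The conditional H\"older inequality now yields
$$
\frac1{L\tau_j}\bE_s\int_s^{s+L\tau_j}|U''_{j,s}|^2\zeta\,dt\le N_1^2Y_j(s)^2W(s),\qquad W(s):=\big(\bE_s[\bM(\zeta^{r_1})(s)]\big)^{1/r_1}.
$$
The weight $W$ does not depend on $j$ or $L$. Since $r/r_1>1$, Jensen's inequality and the maximal theorem give $\|W\|_{L_r(\Omega\times(0,T))}\le C$. Hence
\begin{equation}\label{I2}
I''\le CN_1^2\|(Y_j)\|_p^2 .
\end{equation}

It remains to show that $(Y_j)$ is small. For $\rho>0$ define
$$
d_j(\cdot,\rho)=\cI_{\tau_j}[P'(\rho+\cdot)](a_jU_j)+\cJ_{\tau_j}[Q'(\rho+\cdot)](b_jU_j).
$$
By \eqref{env}, the functions $|P'(t)|$ and $|Q'(t)|^2$ have the nonincreasing majorants $C\psi_0(t)/t$ and $C\psi_0(t)/t^2$. Integrating these over $(\rho,\infty)$ and using Lemma \ref{sq}, we get
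$$
\|(d_j(\cdot,\rho))\|_p\le C\rho^{-1}(\rho\wedge\rho^{-1})^{\kappa/2}\,\mathfrak n .
$$
By the stochastic Fubini theorem, $y_{j,s}(s+\tau_j\rho_0)=-\int_{\rho_0}^\infty d_j(s,\rho)\,d\rho$. Minkowski's inequality therefore gives
$$
Y_j(s)\le\int_0^\infty(1\wedge\rho/L)^{1/p_1}|d_j(s,\rho)|\,d\rho ,
$$
and then
$$
\|(Y_j)\|_p\le\varepsilon(L)\,\mathfrak n,\qquad \varepsilon(L):=C\int_0^\infty(1\wedge\rho/L)^{1/p_1}(\rho\wedge\rho^{-1})^{\kappa/2}\frac{d\rho}\rho .
$$
By dominated convergence, $\varepsilon(L)\to0$ as $L\to\infty$. Choose $L$ so large that \eqref{I2} gives $I''\le\mathfrak n^2/4$. Then \eqref{split} and \eqref{I1} prove the theorem.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec4}

Put $Y_p=X_p\times X_p(l_2)$, and change variables to
$$
U=\Lambda(D)^{(\gamma+2)/2}u,\qquad F=\Lambda(D)^{\gamma/2}f,\qquad G=\Lambda(D)^{(\gamma+c_0)/2}g .
$$
By Fubini's theorem, \eqref{MR} is an estimate of $U$ in $L_p(\bR^d;X_p)$ by $(F,G)$ in $L_p(\bR^d;Y_p)$. Let $\cT_\xi$, $S_\xi$ and $\tau(\xi)$ be given by Lemma \ref{equiv} with $\lambda=\Lambda(\xi)$. Define $\mathcal M(\xi):Y_p\to X_p$ by
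$$
\mathcal M(\xi)(F,G)=S_\xi\big(\cI_{\tau(\xi)}[P]F+\cJ_{\tau(\xi)}[Q]G\big).
$$
Then $p$-parabolicity means that $\sup_{\xi\ne0}\|\mathcal M(\xi)\|<\infty$.

\textbf{Step 1 (derivatives of the symbol).} We have $|\xi|^{|\iota|}|D^\iota\log\tau(\xi)|\le C_\iota$ for $\iota\neq0$. Differentiation with respect to $\log\tau$ replaces $P$ by $-(P+tP')$ and $Q$ by $-(Q/2+tQ')$. So by \eqref{env}, Assumption \ref{ass} and Lemma \ref{sq}, the maps
$$
\xi\mapsto\cI_{\tau(\xi)}[P],\qquad \xi\mapsto\cJ_{\tau(\xi)}[Q],\qquad \xi\mapsto\cT_\xi
$$
are smooth in operator norm on $\bR^d\setminus\{0\}$. Moreover, for each $\iota$, their derivatives $D^\iota$ multiplied by $|\xi|^{|\iota|}$ form $R$-bounded sets. In particular, $S_\xi$ and $\mathcal M(\xi)$ are smooth.

\textbf{Step 2 (uniqueness, and existence for good data).} The operator
$$
\mathcal E(\xi)=I-I^\alpha A(\cdot,\xi)-JB(\cdot,\xi)=(I+\Lambda(\xi)I^\alpha)(I-\cT_\xi)
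$$
is invertible on $X_p$ and smooth in $\xi\neq0$. Let $u$ solve \eqref{main} with $f=0$ and $g=0$. Take $\chi,\tilde\chi\in C_c^\infty(\bR^d\setminus\{0\})$ with $\tilde\chi=1$ on the support of $\chi$. Then $(\tilde\chi\mathcal E)(D)\chi(D)U=0$. The multiplier $(\tilde\chi\mathcal E^{-1})(D)$ is a convolution with a Schwartz kernel, and applying it gives $\chi(D)U=0$. Since $\chi(D)U\to U$ in $L_p(\bR^d;X_p)$ along a suitable sequence of $\chi$, we get $U=0$.

Call $(F,G)$ good if its Fourier transform belongs to $C_c^\infty(\bR^d\setminus\{0\};Y_p)$. Good data are dense in $L_p(\bR^d;Y_p)$. For such data, taking the Fourier transform shows that $U=\mathcal M(D)(F,G)$ yields a solution of \eqref{main}.

\textbf{Step 3 (sufficiency).} Let $(A,B)$ be $p$-parabolic. If $p=2$, then $\mathcal M(D)$ is bounded by Plancherel's theorem. Let $p>2$. By Lemma \ref{equiv} and Theorem \ref{key}, the set $\{S_\xi\}$ is $R$-bounded. Sums and products of $R$-bounded sets are $R$-bounded, and $D_jS_\xi=S_\xi(D_j\cT_\xi)S_\xi$. Thus, by Step 1,
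$$
\big\{|\xi|^{|\iota|}D^\iota\mathcal M(\xi):\ \xi\neq0,\ \iota\in\{0,1\}^d\big\}
$$
is $R$-bounded. For symbols acting between UMD spaces, this property implies that $\mathcal M(D)$ is bounded on $L_p(\bR^d)$; this is the operator-valued Mikhlin theorem \cite[Theorem 5.5.10]{HNVW}. The spaces $X_p$ and $Y_p$ are UMD, so \eqref{MR} holds for good data. The notion of solution is stable under limits in the norms of \eqref{MR}. Existence and the estimate for all data follow by density.

\textbf{Step 4 (necessity).} Suppose that \eqref{MR} holds. Fix $\xi\ne0$, $y\in Y_p$ and a nonzero function $\varphi$ with $\hat\varphi\in C_c^\infty(\bR^d)$. For small $\varepsilon$ the data $\varepsilon^{d/p}e^{i\xi\cdot x}\varphi(\varepsilon x)y$ are good and have norm $\|\varphi\|_{L_p}\|y\|$. Since $\mathcal M$ is smooth near $\xi$, the norm of their image under $\mathcal M(D)$ tends to $\|\varphi\|_{L_p}\|\mathcal M(\xi)y\|$ as $\varepsilon\to0$. Hence $\|\mathcal M(\xi)\|\le C$. The theorem is proved. \qed

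\medskip
\textbf{Proof of Corollary \ref{corC}.}
We show that \eqref{stab} and \eqref{decay} are equivalent. Fix $\xi$, put $\tau=1/\Lambda(\xi)$, and drop the index $\xi$. For $s\le t\le s+L\tau$, the Burkholder--Davis--Gundy and Gronwall inequalities give $\bE_s|\Phi(t,s)|^p\le C(L)$ and
\begin{equation}\label{loc}
\|v(t)-\Phi(t,s)v(s)\|_{L_p(\Omega)}\le C(L)\tau^{1-1/p}\big\||F|+|G|\big\|_{L_p(\Omega\times(s,t))}.
\end{equation}

Assume \eqref{decay}, and choose $L$ with $Ce^{-cL}\le2^{-p}$. Let $e_l=\|v(lL\tau)\|_{L_p(\Omega)}$, and let $\delta_l$ be the $L_p$-norm of $|F|+|G|$ on $\Omega\times(lL\tau,(l+1)L\tau)$. Then $e_{l+1}\le e_l/2+C\tau^{1-1/p}\delta_l$, so $\sum e_l^p\le C\tau^{p-1}\sum\delta_l^p$. Using \eqref{loc} once more, we obtain $\|v\|_p^p\le C\tau^p\sum\delta_l^p$. This is \eqref{stab}.

The converse is Datko's argument. Let $y\in L_p(\Omega,\cF_s)$ and $\varphi(t)=\bE|\Phi(t,s)y|^p$. For the data $F=\tau^{-1}1_{(s,s+\tau)}\Phi(\cdot,s)y$ and $G=0$, we have $v(t)=\Phi(t,s)y$ when $t\ge s+\tau$. So \eqref{stab} gives
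$$
\int_s^T\varphi(t)\,dt\le C\tau\varphi(s).
$$
Since $\varphi(t)\le C\varphi(r)$ for $t-\tau\le r\le t$, averaging in $r$ gives $\varphi(t)\le C\varphi(s)$. Starting at $r$ instead of $s$, we get $\varphi(t)\le C\varphi(r)$ for all $s\le r\le t$. Averaging again, $(t-s)\varphi(t)\le C\tau\varphi(s)$. Hence $\varphi$ is at least halved on every interval of length $L\tau$, for a fixed large $L$. Taking for $y$ a basis vector times $1_E$, $E\in\cF_s$, we obtain \eqref{decay}.

Part (i) follows from It\^o's formula for $|v|^p$. For $n=1$ and constant symbols, $\bE|\Phi(T,0)|^p$ is the exponential of $pT/2$ times the left side of \eqref{alg}, which gives necessity.

For (ii), $\Phi_\xi(t,0)$ has the law of $\Phi_{\xi/|\xi|}(|\xi|^{2m}t,0)$. The quantity $\bE|\Phi_\xi(t,0)|^p$ is submultiplicative in $t$ and continuous in $\xi$. If the limit is negative at a unit vector, then at some fixed time this quantity is less than $1$ in a neighborhood of that vector. Compactness of the sphere gives \eqref{decay}. For the converse, let $|\xi|\to\infty$ in \eqref{decay}. \qed

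\section{Proof of Theorem \ref{thmB}}\label{sec5}

In this section $\alpha\in(0,1)$ and $\beta=(1+\alpha)/2\in(1/2,1)$. By Lemma \ref{ker},
\begin{gather}
\|Q\|_{L_2}^2=\frac1{2\sin(\pi\alpha/2)},\label{L2}\\
Q(t)=\int_0^\infty e^{-\lambda t}\mu(\lambda)\,d\lambda,\qquad \mu(\lambda)\asymp\lambda^{-\beta}\wedge\lambda^{\beta-1}.\label{mu}
\end{gather}
In particular, $Q$ is decreasing and $Q(t)\asymp t^{\beta-1}\wedge t^{-\beta}$.

The frequencies $|\xi|\le1$ satisfy \eqref{stab} by \eqref{crude}. For $|\xi|\ge1$ we use Lemma \ref{equiv} with $\lambda=|\xi|^2$, and rescale time and the Wiener processes so that $\tau=1$. By Theorem \ref{thmA}, maximal $L_p$-regularity of \eqref{grad} is then equivalent to a uniform $L_p$-bound for $S=(I-\cT)^{-1}$ on the intervals $(0,T|\xi|^{2/\alpha})$, where
\begin{equation}\label{scalar}
\cT U(t)=i\sum_k\int_0^tQ(t-r)\theta^k(r)U(r)\,dw^k_r,\qquad \theta^k=\sigma^{jk}\xi_j/|\xi| .
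\end{equation}
Let $N_q(z)$ be the supremum of $\|(I-\cT^z)^{-1}\|_{X_q\to X_q}$ over all stochastic bases, all finite time intervals, and all real predictable $\theta$ with $|\theta|_{l_2}\le\nu$.

\subsection{Stability}
We first replace $\mu$ by its restriction to a compact subinterval of $(0,\infty)$, and change $Q$ accordingly. Only the upper bound in \eqref{mu} will be used, so the constants do not depend on the subinterval. Let $h\in X_q$ with $q\ge2/(1-\beta)>4$. Put $U=Sh$ and
$$
x_\lambda(t)=i\sum_k\int_0^te^{-\lambda(t-r)}\theta^kU\,dw^k_r,\qquad\text{so that}\quad U=h+\int_0^\infty x_\lambda\,\mu(\lambda)\,d\lambda .
$$
Our Lyapunov function is
$$
V=\int_0^\infty\Theta(e_\lambda)\frac{d\lambda}\lambda,\qquad e_\lambda=\lambda\mu(\lambda)|x_\lambda|^2,\qquad \Theta(e)=e-\log(1+e).
$$

\begin{lem}\label{lyap}
There is $C_0=C_0(\alpha)$ with the following property. If $C_0\nu^2(1+(2L)^{1-\beta})\le1$, then the continuous semimartingale
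$$
\exp\Big(V_t-\int_0^t\big(|h|^4+|h|^{2/(1-\beta)}\big)\,dr\Big)
$$
has nonpositive drift on the set $\{V_t\le2L\}$.
\end{lem}

\begin{proof}
Put $\chi_\lambda=\Theta'(e_\lambda)=e_\lambda/(1+e_\lambda)$ and
$$
\cD=\int\chi_\lambda e_\lambda\,d\lambda,\quad \cA=\int\chi_\lambda\,\mu\,d\lambda,\quad U_1=\int\chi_\lambda x_\lambda\,\mu\,d\lambda,\quad U_2=\int(1-\chi_\lambda)x_\lambda\,\mu\,d\lambda .
$$
Thus $U=h+U_1+U_2$. We have
$$
de_\lambda=\big(-2\lambda e_\lambda+\lambda\mu|\theta|^2|U|^2\big)dt+2\lambda\mu\Re(iU\bar x_\lambda)\,\theta^kdw^k,\qquad e_\lambda\Theta''(e_\lambda)\le\chi_\lambda .
$$
It\^o's formula and the stochastic Fubini theorem give $dV=\mathfrak b\,dt+d\mathfrak m$, where
$$
\mathfrak b\le-2\cD+3\nu^2|U|^2\cA,\qquad d\mathfrak m=2\Re(iU\bar U_1)\,\theta^kdw^k .
$$
Since $\Re(iU_1\bar U_1)=0$, it follows that
$$
d\langle\mathfrak m\rangle\le4\nu^2|U_1|^2(|h|+|U_2|)^2dt .
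$$
This is the only use of the fact that the noise symbol is purely imaginary.

We claim that
\begin{equation}\label{GN}
\cA+|U_2|^2\le C\big(\cD^{1/2}\wedge\cD^{1-\beta}\big),\qquad |U_1|^2\le CV^{1-\beta}\cD^\beta .
\end{equation}
Note that $\chi_\lambda\le1$ and $\int\chi_\lambda^2d\lambda\le\cD$. Also $(1-\chi_\lambda)e_\lambda^{1/2}\le\chi_\lambda^{1/2}$, so
$$
|U_2|\le\int\chi_\lambda^{1/2}(\mu/\lambda)^{1/2}d\lambda .
$$
Because $\beta>1/2$, we have $\mu\in L_2$ and $(\mu/\lambda)^{1/2}\in L_{4/3}$. H\"older's inequality then gives $\cA+|U_2|^2\le C\cD^{1/2}$. Next use $\mu\le C\lambda^{-\beta}$ and split both integrals at $\lambda=\cD$. Below this point use $\chi_\lambda\le1$, and above it use H\"older's inequality as before. This gives $\cA+|U_2|^2\le C\cD^{1-\beta}$.

For $U_1$, use $\lambda\mu\le C\lambda^\beta$ and $\chi_\lambda e_\lambda\le2\Theta(e_\lambda)$. For any $\rho>0$, splitting at $\rho$ and applying the Cauchy--Schwarz inequality yields
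$$
|U_1|\le C\int(\chi_\lambda e_\lambda)^{1/2}\lambda^{\beta/2}\frac{d\lambda}\lambda\le CV^{1/2}\rho^{\beta/2}+C\cD^{1/2}\rho^{(\beta-1)/2}.
$$
The choice $\rho=\cD/V$ completes the proof of \eqref{GN}.

Write $\mathcal B=\cA+|U_2|^2$. By \eqref{GN} and Young's inequality,
\begin{align*}
\mathfrak b+\frac12\frac{d\langle\mathfrak m\rangle}{dt}
&\le-2\cD+C\nu^2\big[(|h|^2+|U_1|^2+\mathcal B)\mathcal B+|U_1|^2|h|^2\big]\\
&\le-2\cD+C_0\nu^2(1+V^{1-\beta})\big(\cD+|h|^4+|h|^{2/(1-\beta)}\big).
\end{align*}
The lemma follows from It\^o's formula.
\end{proof}

\begin{lem}\label{poly}
There is $c_1=c_1(\alpha)>0$ with the following property. If $q\ge2/(1-\beta)$ and $\nu^2q^{1-\beta}\le c_1$, then $N_q(z)\le C(\alpha,q)/z$ for $0<z\le1$.
\end{lem}

\begin{proof}
Put $L=q+3$, and choose $c_1$ so that Lemma \ref{lyap} applies. We first show that, if $h$ vanishes before time $s$ and $R\ge1$, then
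\begin{equation}\label{growth}
\|Sh\|_{L_q(\Omega\times(s,s+R))}\le CR\,\|h\|_q .
\end{equation}
By a shift of time we may take $s=0$. It suffices to treat truncated $\mu$. Indeed, the truncated kernels converge to $Q$ in $L_2$, so on a finite interval the operators $\c T$ and $S$ converge in norm.

Let $V^\ell$ be the function $V$ for the forcing $h/\ell$. Put
$$
\mathfrak a=\inf\Big\{\ell>0:\sup_{t\le R}V^\ell_t\le2L\Big\},\qquad \mathfrak h=\|h\|_{L_4(0,R)}+\|h\|_{L_{2/(1-\beta)}(0,R)} .
$$
Let $\tau_\ell$ be the first time that $V^\ell$ equals $2L$. Then
$$
\{\mathfrak a>\ell\}\subset\{\tau_\ell\le R\}\subset\{\mathfrak a\ge\ell\}.
$$
By convexity $V^{2\ell}\le V^\ell/4$. Hence $\tau_\ell\le\tau_{2\ell}$, and $V^{2\ell}\le L$ at time $\tau_\ell$. Apply Lemma \ref{lyap} to $h/(2\ell)$ between $\tau_\ell$ and $\tau_{2\ell}\wedge R$. On $\{\mathfrak h\le\ell\}$ the time integral in that lemma is at most $1$, so optional stopping gives
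$$
\bP(\mathfrak a>2\ell,\ \mathfrak h\le\ell)\le e^{1-L}\,\bP(\mathfrak a\ge\ell).
$$
We have $2^qe^{1-L}\le1/2$. Integrating this good-$\lambda$ inequality against $\ell^{q-1}d\ell$, first for truncations of $\mathfrak a$, we obtain
$$
\bE\,\mathfrak a^q\le C\,\bE\,\mathfrak h^q\le CR^{q/4}\|h\|_q^q .
$$

Now split $\int x_\lambda\mu\,d\lambda$ at a point $\rho$. The part $\lambda>\rho$ is a stochastic convolution of $\theta U$ with a kernel of $L_2$-norm at most $C\rho^{1/2-\beta}$. Fix $\rho=\rho(\alpha,q)$ so large that this part has norm at most $\frac12\|U\|_{L_q(\Omega\times(0,R))}$. For the other part use $e\le2+2\Theta(e)$, the bound $V^{\mathfrak a}\le2L$, and the Cauchy--Schwarz inequality:
$$
\int_0^\rho|x_\lambda|\mu\,d\lambda\le C\mathfrak a\int_0^\rho\lambda^{\beta/2}\big(1+\Theta(e_\lambda/\mathfrak a^2)^{1/2}\big)\frac{d\lambda}\lambda\le C\mathfrak a .
$$
Therefore $\|U\|_{L_q(\Omega\times(0,R))}\le2\|h\|_q+CR^{1/q}\|\mathfrak a\|_{L_q(\Omega)}$, which proves \eqref{growth}.

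Finally, let $h_l$ be the restriction of a general $h$ to the block $(l/z,(l+1)/z]$. By \eqref{growth}, the $L_q$-norm of $e^{-zt}Sh_l$ on block $l+m$ is at most $Cz^{-1}(m+1)e^{-m}\|e^{-zt}h_l\|_q$. Young's inequality for sequences gives $\|e^{-zt}Sh\|_q\le Cz^{-1}\|e^{-zt}h\|_q$, as required.
\end{proof}

The next lemma removes the loss $1/z$, at the price of an arbitrarily small decrease in the exponent.

\begin{lem}\label{gap}
Suppose that $N_2(0)<\infty$, and that $N_q(z)\le C/z$ for some $q>2$ and all $z\in(0,1]$. Then $N_p(0)<\infty$ for all $p\in[2,q)$.
\end{lem}

\begin{proof}
Since $Q(t)\le Ct^{-\beta}$, Lemma \ref{sq} gives, for every $p\ge2$,
\begin{equation}\label{pert}
\|\cT-\cT^z\|_{X_p\to X_p}\le C\nu\|(1-e^{-zt})Q\|_{L_2}\le Cz^{\beta-1/2}.
\end{equation}
Fix $\vartheta\in(0,\beta-1/2)$. Suppose that $N_{p_0}(0)<\infty$ for some $p_0\in[2,q)$. By \eqref{pert} and the Neumann series, $N_{p_0}(z)$ is bounded for small $z$. Define $p_1$ by $1/p_1=(1-\vartheta)/p_0+\vartheta/q$. The Riesz--Thorin theorem gives $N_{p_1}(z)\le Cz^{-\vartheta}$ for small $z$. Hence $N_{p_1}(z)z^{\beta-1/2}\to0$ as $z\to0$. A second use of \eqref{pert} and the Neumann series shows that $N_{p_1}(0)<\infty$.

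Iterating from $p_0=2$, we obtain exponents that converge to $q$. The exponents between them are covered by interpolation.
\end{proof}

\subsection{Instability}

\begin{lem}\label{inst}
Let $w$ be a Wiener process, $\nu>0$, and
\begin{equation}\label{one}
U(t)=1+i\nu\int_0^tQ(t-r)U(r)\,dw_r,\qquad t\ge0 .
\end{equation}

(i) If $\nu^2\ge2\sin(\pi\alpha/2)$, then $\bE|U(t)|^2\to\infty$ as $t\to\infty$.

(ii) If $\nu^2<2$ and $p\ge C(\alpha)\nu^{-2/(1-\beta)}$, then $\bE|U(t)|^p\to\infty$ exponentially fast.
\end{lem}

\begin{proof}
(i) By It\^o's isometry, $\bE|U(t)|^2=\sum_{l\ge0}\big((\nu^2Q^2)^{*l}*1\big)(t)$. As $t\to\infty$, the $l$-th term increases to $(\nu\|Q\|_{L_2})^{2l}$, which is at least $1$ by \eqref{L2}.

(ii) Let $R,l\ge1$ be integers. On an auxiliary probability space with expectation $\bE'$, take independent $N(0,1/2)$ variables $\eta_0,\dots,\eta_{lR-1}$. Put $\eta(r)=\eta_m$ on $[m,m+1)$, and $\eta(r)=0$ for $r\ge lR$. Define
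$$
\mathcal G=\exp\Big(-i\int_0^{lR}\eta\,dw+\frac12\int_0^{lR}\eta^2dr\Big),\qquad
Z=\bE'\mathcal G=\prod_{m<lR}\sqrt2\,e^{-(w_{m+1}-w_m)^2/2}.
$$
Note that $\bE'|\mathcal G|=2^{lR/2}<\infty$. We have $0\le Z\le2^{lR/2}$ and $\bE Z=1$, and therefore
\begin{equation}\label{Z}
\|Z\|_{L_{p'}(\Omega)}\le2^{lR/(2p)}.
\end{equation}

For fixed $\eta$, the variable $\mathcal G$ is the terminal value of a martingale satisfying $d\mathcal G_r=-i\eta\mathcal G_r\,dw_r$. By It\^o's isometry, $v(t)=\bE[U(t)\mathcal G]$ solves $v=1+\nu\,Q*(\eta v)$. Expand this equation in its Neumann series and apply $\bE'$:
\begin{multline*}
\bE[U(t)Z]=1+\sum_{m\ge1}\nu^m\int_{0<r_1<\dots<r_m<t}Q(t-r_m)Q(r_m-r_{m-1})\cdots Q(r_2-r_1)\\
\times\bE'[\eta(r_1)\cdots\eta(r_m)]\,dr .
\end{multline*}
The interchange is justified because $(Q^{*m}*1)(t)\le C^mt^{\beta m}/\Gamma(\beta m+1)$, $\bE'\sup|\eta|^m\le C^mm^{m/2}$, and $\beta>1/2$.

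Every integrand in this series is nonnegative. Let $t\in[lR,(l+1)R]$, and keep only the term $m=2l$. In it, keep only those points for which, for each $j\le l$, the pair $r_{2j-1}<r_{2j}$ lies in one unit interval of the integer grid inside $[(j-1)R,jR)$. This region has volume $(R/2)^l$, and on it the Gaussian moment equals $2^{-l}$. Of the $2l$ factors $Q$, half are at least $Q(1)$ and the others are at least $Q(2R)$. Hence
$$
\bE[U(t)Z]\ge\big(\tfrac14\nu^2Q(1)Q(2R)R\big)^l\ge(c\,\nu^2R^{1-\beta})^l .
$$
Let $R$ be the least integer with $c\,\nu^2R^{1-\beta}\ge2$. Then $R\le C\nu^{-2/(1-\beta)}$. For $p\ge R$, H\"older's inequality and \eqref{Z} give $\|U(t)\|_{L_p(\Omega)}\ge2^{l/2}$.
\end{proof}

\subsection{Completion of the proof}
Let $\nu^2<2\sin(\pi\alpha/2)$. By \eqref{L2} and Lemma \ref{sq}, the operators \eqref{scalar} have norm at most $\nu\|Q\|_{L_2}<1$ on $X_2$, and they are uniformly bounded on $X_4$. By interpolation their norms on $X_p$ stay uniformly below $1$ for $p$ close to $2$. Thus $N_p(0)<\infty$ for such $p$.

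Given any $p\ge2$, apply Lemmas \ref{poly} and \ref{gap} with $q=2p+2/(1-\beta)\le C(\alpha)p$. We get $N_p(0)<\infty$ whenever $\nu^2p^{1-\beta}\le c(\alpha)$. Since $1-\beta=(1-\alpha)/2$, this proves (ii).

Now let $\sigma$ be constant, and let $\mathcal S$ be the set of $p\ge2$ for which maximal $L_p$-regularity holds. Choose a direction of $\xi$ for which $|\theta|_{l_2}=\nu$. Then $\nu^{-1}\sum_k\theta^kw^k$ is a Wiener process, and $S1$ solves \eqref{one}. Letting $|\xi|\to\infty$ in this direction, we see that $p\in\mathcal S$ implies
$$
\limsup_{t\to\infty}\frac1t\int_0^t\bE|U(r)|^p\,dr<\infty .
$$
If $\nu^2\ge2\sin(\pi\alpha/2)$, then $\mathcal S$ is empty by Lemma \ref{inst}(i). Otherwise $\mathcal S$ contains all $p\ge2$ close to $2$. It is an interval by the Riesz--Thorin theorem, and it has no largest element by Lemma \ref{open}. So $\mathcal S=[2,p_*)$. Lemma \ref{inst}(ii) gives $p_*\le C\nu^{-4/(1-\alpha)}$, and part (ii) gives the reverse bound. The theorem is proved. \qed

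\medskip
Finally we verify the limit stated in Remark \ref{rem}(i). As $\alpha\uparrow1$, the Fourier transform of $Q$ converges pointwise to that of $e^{-t}1_{t>0}$, and the $L_2$-norms converge by \eqref{L2}. Hence $Q\to e^{-t}$ in $L_2$, and the operators \eqref{scalar} converge uniformly in norm to those with $\alpha=1$. For the latter, $\bE_s|\Phi(t,s)|^p\le e^{-p(1-\nu^2/2)(t-s)}$. The proof of Corollary \ref{corC} then bounds $S$ on every $X_p$, uniformly in the time interval, when $\nu^2<2$. By the Neumann series, each fixed $p$ belongs to $\mathcal S$ once $\alpha$ is close to $1$.

\appendix
\section{Auxiliary results}

\begin{lem}\label{ker}
(i) Estimate \eqref{env} holds for every $\kappa\in(0,1)$ with $\kappa\le\min\{\alpha,\,2\beta-1,\,2(\alpha-\beta)+1\}$.

(ii) If $\alpha\in(0,1)$ and $\beta=(1+\alpha)/2$, then \eqref{L2} and \eqref{mu} hold.
\end{lem}

\begin{proof}
(i) Fix an angle $\vartheta$ with $\pi/2<\vartheta<\pi\wedge(\pi/\alpha)$. For $|\arg z|\le\vartheta$ we have $|z^\alpha+1|\ge c(1\vee|z|^\alpha)$. Let $\Gamma_t$ be the boundary of $\{|\arg z|<\vartheta\}\cap\{|z|>1/t\}$. Then
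$$
t^jQ^{(j)}(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{zt}(zt)^j\frac{z^{\beta-1}}{z^\alpha+1}\,dz ,
$$
and so $|t^jQ^{(j)}(t)|\le C_j(t^{\alpha-\beta}\wedge t^{-\beta})$. The same formula with $\beta=1$ gives $|t^jP^{(j)}(t)|\le C_jt^{\alpha-1}$. Since $\int_{\Gamma_t}e^{zt}z^jdz=0$, in the formula for $P$ we may replace $(z^\alpha+1)^{-1}$ by $-z^\alpha(z^\alpha+1)^{-1}$. This gives $|t^jP^{(j)}(t)|\le C_jt^{-1-\alpha}$.

(ii) By Plancherel's theorem and the substitution $r=y^\alpha$,
$$
\|Q\|_{L_2}^2=\frac1\pi\int_0^\infty\frac{y^{\alpha-1}\,dy}{|(iy)^\alpha+1|^2}=\frac1{\pi\alpha}\int_0^\infty\frac{dr}{r^2+2r\cos(\pi\alpha/2)+1}=\frac1{2\sin(\pi\alpha/2)} .
$$
The Laplace transform of $Q$ is $(z^\beta+z^{1-\beta})^{-1}$, which has no poles for $|\arg z|\le\pi$, $z\ne0$. Collapsing the contour onto the negative axis gives the representation in \eqref{mu} with
$$
\mu(\lambda)=\frac{\sin\pi\beta}{\pi}\cdot\frac{\lambda^\beta+\lambda^{1-\beta}}{\lambda^{2\beta}+2\lambda\cos\pi\alpha+\lambda^{2-2\beta}} .
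$$
Since $\cos\pi\alpha>-1$, the denominator is comparable to $(\lambda^\beta+\lambda^{1-\beta})^2$.
\end{proof}

\end{document}
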